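\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm}
\usepackage[ruled]{algorithm2e}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\rmF}{\mathrm{F}}
\newcommand{\calCN}{\mathcal{CN}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\norm}[1]{\|{#1}\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\T}{\top}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\title{Sparse Blind Gain and Phase Calibration\\ with Two Snapshots and Optimally Many Sensors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

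\begin{abstract}
In blind gain and phase calibration (BGPC), $n$ sensors with unknown complex gains observe $N$ unknown $s$-sparse signals in $\bbC^m$ through a known matrix. For a Gaussian matrix, Li, Lee, and Bresler showed that truncated power iteration recovers jointly sparse signals when the gains are nearly equal and $N\gtrsim\sqrt{s}$, and they asked for guarantees at the optimal sample complexity. We prove that, once the rows of the data are normalized, $n=O(s\log(em/s))$ sensors suffice for every $N\geq2$, from any initial estimate with constant correlation. The guarantee is uniform over signals, nonzero gains, and noise of constant relative size, and it does not require joint sparsity. We also remove the initial estimate. For jointly sparse signals of rank $r\geq 2$, we give polynomial-time methods that use $s+\min\{s^2,m\}/r$ sensors up to logarithmic factors, and we prove a matching lower bound for low-degree polynomial tests. In the absence of noise, these methods need no bound on the condition number of the signals.
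\end{abstract}

\section{Introduction}

Blind gain and phase calibration (BGPC) asks for the gains and phases of a sensing system and for the signals that it measures, when only the outputs are observed. It is the common model behind sensor array calibration, radar autofocus, and inverse rendering. Generic instances are identifiable from very little data \cite{LLB16}, but the guarantees for efficient and stable algorithms demand much more.

Li, Lee, and Bresler \cite{LLB} cast BGPC as a sparse eigenvector problem and analyzed truncated power iteration for it. They left two questions. The first is whether this method has a guarantee with optimal sample complexity, under joint sparsity or under plain sparsity. The second is whether a number of sensors quadratic in the sparsity, which their initialization requires, is intrinsic to the problem.

In this paper, we answer the first question affirmatively. For the second, we show that the quadratic law fails when the signals have large rank, we find the law that replaces it, and we prove that low-degree polynomial tests cannot improve on that law.

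The remainder of this section states the problem and compares our results with earlier ones. Section~\ref{sec:alg} describes the algorithms and Section~\ref{sec:main} states the guarantees. Section~\ref{sec:est} collects the estimates on which the proofs in Section~\ref{sec:proof} rest, and Section~\ref{sec:conclusion} lists what remains open.

\subsection{Notations}

The transpose, conjugate, and adjoint of $A$ are $A^\T$, $\overline A$, and $A^*$. Its $k$-th row, written as a column vector, is $a_{k\cdot}$, and its $j$-th column is $a_{\cdot j}$. We write $\norm{\cdot}$ for the Euclidean norm of a vector and the spectral norm of a matrix, and $\ip{Z}{X}=\tr(Z^*X)$. A pair $\eta=(Z,v)$ of a matrix and a vector has norm $\norm{\eta}^2=\norm{Z}_\rmF^2+\norm{v}^2$. We set
\[
d(\eta,\eta')=\min_{|z|=1}\norm{z\eta-\eta'},\qquad
\norm{F}_{\infty\to1}=\max_{\norm{v}_\infty,\norm{v'}_\infty\leq1}|v^*Fv'|.
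\]
The letters $c,C$ denote positive constants that may change from line to line. They are absolute unless stated otherwise. The symbol $\gtrsim$ hides logarithmic factors.

\subsection{Problem Formulation}

We observe
\begin{equation}\label{eq:model}
Y=\diag(\lambda)AX+W,
\end{equation}
where $A\in\bbC^{n\times m}$ is known, and the gains $\lambda\in\bbC^n$, the signals $X\in\bbC^{m\times N}$, and the noise $W$ are not. Throughout, $m,N\geq2$. The goal is to find $(\lambda,X)$ up to scaling. If $X=xw^\T$ has rank one, then any $x'w^\T$ for which $Ax'$ has no zero entry explains the noiseless data equally well. Two snapshots, and rank at least two, are therefore necessary.

To treat all signal models at once, we fix a known partition of the columns into \emph{blocks} $J$. A matrix $Z$ is \emph{$s$-sparse} if each block $Z_J$ has at most $s$ nonzero rows. There are three principal cases.

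1) \textbf{Subspace case:} $s=m$, so that there is no constraint.

2) \textbf{Joint sparsity case:} all columns form a single block.

3) \textbf{Sparsity case:} each column is its own block.

\subsection{Our Contributions}

Our first result settles the sample complexity of the power methods.

\begin{theorem}[Informal]
Let $A$ be Gaussian, let $N\geq2$, and let $X$ be bounded away from rank one. For arbitrary nonzero gains, BGPC is solved stably by:

1) \textbf{Subspace case:} an eigenvector computation, if $n\geq Cm$.

2) \textbf{Sparsity and joint sparsity cases:} truncated power iteration from any start with constant correlation, if $n\geq Cs\log(em/s)$.

No uniformly stable method works with fewer sensors, up to a constant factor.
\end{theorem}

Knowing each phase to within $\pm\pi/3$ provides such a start. Our second result concerns the case where nothing is known.

\begin{theorem}[Informal]
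Let $X$ be well conditioned with rank $r\geq2$, where $r=N$ in the sparsity case. Without an initial estimate, BGPC is solved in polynomial time if
\[
n\gtrsim s+\frac{\min\{s^2,m\}}{r}\ \ \text{(joint sparsity)},\qquad
n\gtrsim s+\min\Bigl\{s^2,\frac mr\Bigr\}\ \ \text{(sparsity)}.
\]
In each case, if $n$ is smaller than the second term by a polylogarithmic factor, then polynomials of polylogarithmic degree cannot distinguish the data from pure noise.
\end{theorem}

Table~\ref{tab} compares these bounds with earlier work. Besides its sample complexities, the joint sparsity theorem of \cite{LLB} requires $|\lambda_k|^2\in(3/4,5/4)$, a well-conditioned $X$, and relative noise $O(N^{-3/2})$. We allow any nonzero gains and constant relative noise.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\caption{Sufficient Conditions for Recovery ($r$ is the rank of a well-conditioned $X$)}
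\label{tab}
\begin{tabular}{|l||c|c|c|}
\hline
&Subspace&Joint sparsity&Sparsity\\
\hline\hline
Least squares \cite{LS}&$n\gtrsim m$, $N\gtrsim1$&--&--\\
\hline
$\ell_1$ minimization, Fourier $A$ \cite{WC}&--&--&$n\gtrsim s$, $N\gtrsim n$\\
\hline
\cite{LLB}, with an initial estimate&$n\gtrsim m$, $N\gtrsim1$&$n\gtrsim s+N$, $N\gtrsim\sqrt s$&--\\
\hline
\cite{LLB}, without&$n\gtrsim m$, $N\gtrsim1$&$n\gtrsim s^2+N$, $N\gtrsim\sqrt s$&--\\
\hline
This paper, with ($N\geq2$)&$n\geq Cm$&$n\geq Cs\log(em/s)$&$n\geq Cs\log(em/s)$\\
\hline
This paper, without ($N\geq2$)&$n\geq Cm$&$n\gtrsim s+\min\{s^2,m\}/r$&$n\gtrsim s+\min\{s^2,m/r\}$\\
\hline
\end{tabular}
\end{table}

The analysis in \cite{LLB} shows that a random matrix is close to its mean, which takes many snapshots. We bound its restricted eigenvalues from below directly. Lagrange's identity reduces this bound to pairs of columns, and each pair involves only four sparse vectors. For this reason neither $N$ nor the relation between the supports enters the sample complexity.

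\subsection{Related Work}

The linearization of BGPC goes back to Balzano and Nowak \cite{BN}, and Bilen et al.\ \cite{Bilen} combined it with sparsity. Ling and Strohmer \cite{LS} analyzed least squares and spectral methods in the subspace case. The closest work is \cite{LLB}, and we know of no later improvement of its guarantees for the model \eqref{eq:model} with Gaussian $A$. Work on multichannel sparse blind deconvolution \cite{WC,LB,QLZ} treats a Fourier matrix and random signals, and our results do not apply there. If the phases are known \emph{exactly}, BGPC becomes phase-only compressed sensing, for which one snapshot is enough \cite{JF,CN}.

We use several known ideas. The $2\times2$ minors in our main estimate are the cross-relations of blind channel identification \cite{XLTK}. Lemma~\ref{lem:rip} is a variant of the $\ell_2/\ell_1$ isometry for quadratic measurements of Chen, Chi, and Goldsmith \cite{CCG}. Truncated power iteration and the counting argument for its truncation step are due to Yuan and Zhang \cite{YZ}. Kumar et al.\ \cite{KSTZ} enlarge the truncation level to compensate for a weak start in sparse PCA. Our first initialization is a matrix-valued form of diagonal thresholding \cite{JL}. The second uses the semidefinite program for angular synchronization \cite{Singer}, which we analyze through Grothendieck's inequality as Gu\'edon and Vershynin did for community detection \cite{GV}. Our preconditioner is an approximate Tyler--Forster transform \cite{Tyler,Forster}.

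The low-degree method is surveyed in \cite{Wein}, and our bound parallels the one for sparse PCA in \cite{DKWB}. Such bounds are theorems about a restricted class of tests. They do not imply hardness for all efficient algorithms, as the counterexamples in \cite{Mao,JV} show.

\section{Power Iteration Algorithms for BGPC}\label{sec:alg}

\subsection{Linearization with Normalized Rows}

Let $\gamma_k=1/\lambda_k$. Factor the data as
\begin{equation}\label{eq:U}
Y=\diag(\rho)U,\qquad \rho_k\geq0,\qquad \tfrac12\leq\norm{u_{k\cdot}}\leq2.
\end{equation}
The default choice is $\rho_k=\norm{y_{k\cdot}}$, with an arbitrary unit vector $u_{k\cdot}$ if $y_{k\cdot}=0$. Define the linear map
\[
L(Z,v)=AZ-\diag(v)U.
\]
The target is $\eta_\star=(X,v_\star)$, where $v_{\star k}=\gamma_k\rho_k$, and we write $\dot\eta=\eta_\star/\norm{\eta_\star}$. By \eqref{eq:model},
\begin{equation}\label{eq:null}
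L\eta_\star=-\Xi,\qquad\text{where }\ \Xi=\diag(\gamma)W.
\end{equation}
Thus $\dot\eta$ is an approximate null vector of $L$, and it determines the signals and the gains up to scaling.

\subsection{Truncated Power Iteration}

We call $(Z,v)$ $t$-sparse if $Z$ is. Let $\Pi_t$ keep the $t$ rows of largest norm in each block of $Z$, set the other rows to zero, and leave $v$ unchanged. Algorithm~\ref{alg:tpi} is the algorithm of \cite{LLB}, run on $U$ in place of $Y$. For $s_1=m$ it is ordinary power iteration. One iteration costs $O(mnN)$ operations.

\begin{algorithm}[h]
\DontPrintSemicolon
\caption{Truncated Power Iteration}\label{alg:tpi}
\KwIn{$A$, $U$, a level $s_1$, an $s_1$-sparse unit vector $\eta^{(0)}$}
\For{$t=0,1,2,\dots$}{
$w\leftarrow\Pi_{s_1}\bigl(\eta^{(t)}-\frac16L^*L\eta^{(t)}\bigr)$\;
$\eta^{(t+1)}\leftarrow w/\norm{w}$\;}
\end{algorithm}

\subsection{Initialization}

Algorithm~\ref{alg:screen} is meant for very sparse signals. It locates the rows of $X$ that carry most of the energy. Algorithm~\ref{alg:sdp} is meant for signals of large rank, and it estimates the phases directly. The constant $C_0$ is the one in Lemma~\ref{lem:rip}.

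\begin{algorithm}[h]
\DontPrintSemicolon
\caption{Initialization by Row Screening}\label{alg:screen}
\For{each block $J$}{
Let $u_{k,J}$ be the $k$-th row of $Y_J$, scaled to unit norm (a zero row stays zero)\;
$S_{J,\ell}\leftarrow\frac1n\sum_{k}(n|a_{k\ell}|^2-1)\,u_{k,J}u_{k,J}^*$ for $\ell=1,\dots,m$\;
$T_J\leftarrow$ the $s$ indices $\ell$ with the largest $\norm{S_{J,\ell}}$\;}
Return a minimizer of $\norm{L\eta}_\rmF$ over unit $\eta=(Z,v)$ with each $Z_J$ supported on the rows $T_J$\;
\end{algorithm}

\begin{algorithm}[h]
\DontPrintSemicolon
\caption{Initialization by Phase Synchronization}\label{alg:sdp}
If $n\geq C_0m$, return a bottom unit eigenvector of $L^*L$\;
$H_{kl}\leftarrow n\,(AA^*)_{kl}\,\overline{(UU^*)_{kl}}$ for $k\neq l$, and $H_{kk}\leftarrow0$\;
Find $\widehat V$ maximizing $\ip{H}{V}$ over $V\succeq0$ with unit diagonal\;
Return $(0,\hat v)$, where $\hat v$ is a top unit eigenvector of $\widehat V$\;
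\end{algorithm}

\section{Main Results}\label{sec:main}

\subsection{Main Assumptions}

\begin{assumption}\label{ass:A}
The entries of $A$ are independent $\calCN(0,1/n)$ variables.
\end{assumption}

\begin{assumption}\label{ass:X}
Every $\lambda_k$ is nonzero. The matrix $X$ is $s$-sparse, $\norm{X}_\rmF=1$, and $1-\norm{X}^2\geq\kappa>0$.
\end{assumption}

The quantity $1-\norm{X}^2$ is the squared Frobenius distance from $X$ to the matrices of rank one. We measure the noise by
\[
\eps=\norm{\diag(\lambda)^{-1}W}_\rmF.
\]
Since $\norm{AX}_\rmF$ is of order one, $\eps$ is a relative noise level.

\subsection{Error Bounds for the Power Iteration Algorithms}

In the next two theorems, a single event for $A$ serves all $N$, all partitions, all factorizations \eqref{eq:U}, and all $(\lambda,X,W)$. In particular, the unknowns may depend on $A$.

\begin{theorem}[\textbf{Subspace Case}]\label{thm:sub}
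Suppose Assumption~\ref{ass:A} holds and $n\geq C_0m$. With probability at least $1-2e^{-cn}$, whenever Assumption~\ref{ass:X} holds, every bottom unit eigenvector $\hat\eta$ of $L^*L$ satisfies
\[
d(\hat\eta,\dot\eta)\leq40\,\eps/\sqrt\kappa.
\]
\end{theorem}

\begin{theorem}[\textbf{Sparsity and Joint Sparsity Cases}]\label{thm:tpi}
Suppose Assumption~\ref{ass:A} holds. Let $\kappa\in(0,1)$ and $\xi\in(0,1/2]$, and let
\[
\min\Bigl\{m,\frac{Cs}{\kappa^2\xi^2}\Bigr\}\leq s_1\leq m,\qquad n\geq C_0\,s_1\log\frac{em}{s_1}.
\]
With probability at least $1-2e^{-cn}$, the following is true. Whenever Assumption~\ref{ass:X} holds, $\eps\leq c\,\xi\sqrt\kappa$, and $|\ip{\dot\eta}{\eta^{(0)}}|\geq\xi$, the iterates of Algorithm~\ref{alg:tpi} satisfy
\[
d(\eta^{(t)},\dot\eta)\leq4e^{-c\kappa\xi t}+C\eps/\sqrt\kappa\qquad\text{for all }t\geq0.
\]
\end{theorem}

\begin{corollary}\label{cor:phase}
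Suppose that $g_k$ is a unit complex number whose angle with $\gamma_k$ is at most $\pi/3$, for every $k$. On the event of Theorem~\ref{thm:tpi}, if $\eps\leq1/4$, the start $\eta^{(0)}=(0,g/\sqrt n)$ satisfies $|\ip{\dot\eta}{\eta^{(0)}}|\geq1/60$.
\end{corollary}

\begin{remark}
The choice $\rho_k=n^{-1/2}$ in \eqref{eq:U} gives the unnormalized algorithm of \cite{LLB}, with their parameter $\beta$ equal to $6$. Suppose that $X$ is fixed, $|\lambda_k|^2\in(3/4,5/4)$, $\max_{k,j}|w_{kj}|\leq c/\sqrt{nN}$, and $\norm{X}^2\leq c/\log n$. The norm $\norm{X^\T a}$ is an $\norm{X}$-Lipschitz function of $a$, so Gaussian concentration shows that this choice satisfies \eqref{eq:U} with probability at least $1-1/n$. Theorem~\ref{thm:tpi} then covers the original algorithm. Under the remaining assumptions of \cite{LLB}, it reduces the requirement $N\gtrsim\sqrt s$ to $N\geq C\log n$.
\end{remark}

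\subsection{Guarantees without an Initial Estimate}

Here we use the default factorization, and the unknowns are fixed before $A$ is drawn.

\begin{theorem}[\textbf{Initialization}]\label{thm:init}
Suppose Assumptions~\ref{ass:A} and~\ref{ass:X} hold with deterministic $(\lambda,X,W)$. There are $c,C>0$, depending only on $\kappa$, with the following property. Let $\eps\leq c$, $\sigma^2\leq1-\kappa$, and $p\in(0,1/2)$, and suppose that one of the following holds.

(a) Every block satisfies $\norm{X_J}\leq\sigma\norm{X_J}_\rmF$, and $n\geq C(\sigma^2+\eps^2)\,s^2\log(mN/p)$.

(b) $\norm{X}\leq\sigma$, and $n\geq C\bigl[p^{-2}(\sigma^2+\eps^2)\,m+s\log(em/s)\bigr]$.

Start Algorithm~\ref{alg:tpi} from the output of Algorithm~\ref{alg:screen} in case (a), or of Algorithm~\ref{alg:sdp} in case (b). Take $s_1=m$ if $n\geq C_0m$, and otherwise take the least $s_1$ allowed by Theorem~\ref{thm:tpi} with $\xi=1/60$. Then, with probability at least $1-p$,
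\[
d(\eta^{(t)},\dot\eta)\leq4e^{-ct}+C\eps\qquad\text{for all }t\geq0.
\]
\end{theorem}

A well-conditioned $X$ of rank $r$ has $\norm{X}^2=O(1/r)$. In the joint sparsity case with $\eps^2=O(1/r)$, the theorem therefore gives $n\gtrsim s+\min\{s^2,m\}/r$. In the sparsity case, let $X$ be well conditioned with rank $N$. Grouping its columns into pairs, and at most one triple, makes it $3s$-sparse. Part (a) then gives $n\gtrsim s^2$, and part (b) gives $n\gtrsim s+m/N$ when $\eps^2=O(1/N)$. Unlike the initialization in \cite{LLB}, neither part restricts the magnitudes of the nonzero entries of $X$.

Without noise, all dependence on conditioning can be removed from the number of sensors.

\begin{corollary}\label{cor:free}
Suppose Assumption~\ref{ass:A} holds and $W=0$. Fix any nonzero gains and any $X$ of rank $r\geq2$ whose columns have at most $s$ nonzero entries. With probability at least $0.99$, the pair $(\lambda,X)$ can be recovered up to scaling, to any prescribed accuracy, in each of the following cases:

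(i) the phases are known to within $\pm\pi/3$, and $n\geq Cs\log(em/s)$;

(ii) $n\geq Cs^2\log m$;

(iii) $X$ is jointly $s$-sparse, and $n\geq C\bigl[s\log(em/s)+\min\{s^2\log m,\,m\}/r\bigr]$.

Here $C$ is absolute. The method uses Lemma~\ref{lem:white}, the algorithms above, and $\ell_1$ minimization.
\end{corollary}

\subsection{Lower Bounds}

The number of sensors in Theorems~\ref{thm:sub} and~\ref{thm:tpi} is optimal for every $N$, even if the gains are known.

\begin{theorem}\label{thm:it}
Let $2\leq s\leq m$ and $\lambda=(1,\dots,1)^\T$, and let $A$ satisfy $\norm{Az}^2\leq2\norm{z}^2$ for all vectors $z$ with at most $s$ nonzero entries. Suppose a decoder returns $\widehat X$ with $d(\widehat X,X)\leq1/10$ whenever $X$ is jointly $s$-sparse, $\norm{X}_\rmF=1$, $\norm{X}^2=1/2$, and $\eps\leq\eps_0$. Then
\[
n\geq\frac{c\,s\log(em/s)}{\log(1+2/\eps_0)}.
\]
\end{theorem}

We next show that Theorem~\ref{thm:init} is tight for low-degree tests. Let $N=br$ with $1\leq r\leq s$ and $bs\leq m$, and split the columns into $b$ blocks of size $r$. Choose disjoint $s$-sets $S_1,\dots,S_b\subset\{1,\dots,m\}$ uniformly at random. On the rows $S_i$ of the $i$-th block, place an independent Haar-distributed $s\times r$ matrix with orthonormal columns, and call the resulting $m\times N$ matrix $Q$.

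Let $\bbP_1$ be the law of $(A,Y)$ under Assumption~\ref{ass:A} when $X=Q/\sqrt N$, $W=0$, and the $\lambda_k$ are independent and uniform on the unit circle. Let $\bbP_0$ be the product of the two marginals of $\bbP_1$. Under $\bbP_0$, the matrix $Y$ is white Gaussian noise independent of $A$.

\begin{theorem}\label{thm:ld}
Let $f(A,Y)$ be a polynomial of degree at most $D$ in the entries of $A$ and $\overline A$, whose coefficients are arbitrary square-integrable functions of $Y$. If
\[
\vartheta:=4(n+D)\Bigl(\frac Nm+\frac{Dr}{s^2}\Bigr)<1,\qquad\text{then}\qquad
|\bbE_1f-\bbE_0f|^2\leq\frac{\vartheta}{1-\vartheta}\,\mathrm{Var}_0(f).
\]
\end{theorem}

Hence no such $f$ separates the two laws when $n+D=o(\min\{m/N,\ s^2/(Dr)\})$. The cases $b=1$ and $r=1$ match the bounds of Theorem~\ref{thm:init} for joint sparsity and for sparsity, up to logarithms and the factor $D$.

Exact recovery is at least as hard as this testing problem when $n\geq2s$. Indeed, under $\bbP_0$ there is almost surely no solution of $\diag(\gamma)Y=AZ$ with $Z\neq0$ and $s$-sparse columns. Such a solution would give a null vector of an $n\times2s$ matrix $[\diag(y_{\cdot j})A_T,\ \diag(y_{\cdot i})A_{T'}]$ with $i\neq j$, and these matrices generically have full column rank.

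\section{Fundamental Estimates}\label{sec:est}

The lemmas that are not proved here are proved in the appendix.

\subsection{A Restricted Gap in Eigenvalues}

Let $\calE(t)$ be the event that both of the following hold:
\begin{align}
\tfrac12\norm{M}_\rmF\leq\sum_{k=1}^n|a_{k\cdot}^\T Ma_{k\cdot}|\leq2\norm{M}_\rmF
&\quad\text{for all $M=M^\T$ of rank $\leq4$ with $\leq4t$ nonzero rows,}\label{eq:quad}\\
\norm{Az}_1\geq\tfrac12\sqrt n\,\norm{z}
&\quad\text{for all vectors $z$ with $\leq t$ nonzero entries.}\label{eq:lin}
\end{align}
Taking $M=zz^\T$ and summing over columns shows that, on $\calE(t)$,
\begin{equation}\label{eq:rip}
\norm{AZ}_\rmF^2\leq2\norm{Z}_\rmF^2\quad\text{if each column of $Z$ has at most $4t$ nonzero entries.}
\end{equation}

\begin{lemma}\label{lem:rip}
There is an absolute constant $C_0$ such that, under Assumption~\ref{ass:A}, if $1\leq t\leq m$ and $n\geq C_0t\log(em/t)$, then $\bbP(\calE(t))\geq1-2e^{-cn}$.
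\end{lemma}

The next lemma is the main estimate of the paper. It is deterministic.

\begin{lemma}\label{lem:gap}
Suppose $\calE(t)$ and Assumption~\ref{ass:X} hold with $s\leq t$. Then every $t$-sparse unit vector $\eta$ satisfies
\[
\dist(\eta,\bbC\eta_\star)\leq\frac{14}{\sqrt\kappa}\bigl(\norm{L\eta}_\rmF+\eps\bigr).
\]
\end{lemma}

\begin{IEEEproof}
Write $\eta=(Z,v)$ and $Z=\alpha X+Z_\perp$, where $\ip{X}{Z_\perp}=0$ and $|\alpha|\leq1$. Put $R=\norm{L\eta}_\rmF$, $f_k=X^\T a_{k\cdot}$, and $h_k=Z^\T a_{k\cdot}$. We bound $\sum_k\norm{f_k\wedge h_k}$ from both sides, where by Lagrange's identity
\[
\norm{f\wedge h}^2=\sum_{i<j}|f_ih_j-f_jh_i|^2=\norm{f}^2\norm{h}^2-|\ip fh|^2.
\]

\emph{Upper bound.} Let $f'$ and $h'$ be the components of $f$ and $h$ orthogonal to a vector $u\ne0$. Then $f\wedge h=(f-f')\wedge h'+f'\wedge h$, so $\norm{f\wedge h}\leq\norm f\norm{h'}+\norm{f'}\norm h$. Take $u=u_{k\cdot}$. Then $\norm{h_k'}$ is at most the norm of the $k$-th row of $L\eta$, and by \eqref{eq:null}, $\norm{f_k'}$ is at most the norm of the $k$-th row of $\Xi$. Cauchy--Schwarz and \eqref{eq:rip} give
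\begin{equation}\label{eq:up}
\sum_k\norm{f_k\wedge h_k}\leq\norm{AX}_\rmF R+\norm{AZ}_\rmF\,\eps\leq\sqrt2\,(R+\eps).
\end{equation}

\emph{Lower bound.} Let $M_{ij}$ be the symmetric part of $x_{\cdot i}z_{\cdot j}^\T-x_{\cdot j}z_{\cdot i}^\T$. It has rank at most $4$ and at most $4t$ nonzero rows, and the $(i,j)$ coordinate of $f_k\wedge h_k$ is $a_{k\cdot}^\T M_{ij}a_{k\cdot}$. By Minkowski's inequality and \eqref{eq:quad},
\begin{equation}\label{eq:low}
\sum_k\norm{f_k\wedge h_k}\geq\Bigl(\sum_{i<j}\Bigl(\sum_k|a_{k\cdot}^\T M_{ij}a_{k\cdot}|\Bigr)^2\Bigr)^{1/2}\geq\frac12\Bigl(\sum_{i<j}\norm{M_{ij}}_\rmF^2\Bigr)^{1/2}.
\end{equation}
The array $(M_{ij})_{\ell\ell'}$ is twice the orthogonal projection of the tensor $x_{\ell i}z_{\ell'j}$ onto the tensors that are symmetric in $(\ell,\ell')$ and antisymmetric in $(i,j)$. Expanding this projection into its four index permutations gives
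\[
2\sum_{i<j}\norm{M_{ij}}_\rmF^2=\norm{X}_\rmF^2\norm{Z}_\rmF^2+\norm{X^*Z}_\rmF^2-\norm{ZX^*}_\rmF^2-|\ip XZ|^2.
\]
Replacing $Z$ by $Z_\perp$ does not change $M_{ij}$. After this replacement, the right side is at least $(1-\norm X^2)\norm{Z_\perp}_\rmF^2\geq\kappa\norm{Z_\perp}_\rmF^2$. Together with \eqref{eq:up} and \eqref{eq:low}, this yields $\norm{Z_\perp}_\rmF\leq4(R+\eps)/\sqrt\kappa$.

Finally, $\diag(v-\alpha v_\star)U=AZ_\perp-L\eta-\alpha\Xi$. Hence $\frac12\norm{v-\alpha v_\star}\leq\sqrt2\norm{Z_\perp}_\rmF+R+\eps$. The lemma follows because $4^2+(8\sqrt2+2)^2\leq14^2$.
\end{IEEEproof}

\subsection{Estimates for the Initialization}

The first estimate concerns a single sensor.

\begin{lemma}\label{lem:one}
Let $\norm X_\rmF=1$ and $1-\norm X^2\geq\kappa$. Let $a\sim\calCN(0,I_m)$ and fix $e\in\bbC^N$. Put $f=X^\T a+e$, $u=f/\norm f$, and $\omega=\norm X+\norm e$. With $C$ depending only on $\kappa$:

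(i) $(\bbE|w^*u|^{5/2})^{2/5}\leq C\omega$ for every unit vector $w$.

(ii) $\bbE|\ip{Z}{\overline au^\T-X}|^2\leq C\omega^2$ whenever $\norm Z_\rmF=1$.

(iii) The matrix $M_\ell(e)=\bbE(|a_\ell|^2-1)uu^*$ satisfies
\[
\norm{M_\ell(0)}\geq\frac{\kappa^2}{480}\norm{x_{\ell\cdot}}^2,\qquad
\norm{M_\ell(e)-M_\ell(0)}\leq C\norm e\,\norm{x_{\ell\cdot}}^2.
\]
\end{lemma}

The second concerns the off-diagonal part of a Gram matrix.

\begin{lemma}\label{lem:gram}
Let $\phi_1,\dots,\phi_n$ be independent random vectors with finite second moments, and let $\Gamma=\frac1n\sum_k\bbE\phi_k\phi_k^*$. Let $F_{kl}=\ip{\phi_k}{\phi_l}$ for $k\neq l$, and $F_{kk}=0$. Then
\[
\bbE\norm F_{\infty\to1}\leq C\bigl(n^2\norm\Gamma+n^{3/2}\norm\Gamma_\rmF\bigr).
\]
\end{lemma}

\subsection{Preconditioning under Unknown Gains}

\begin{lemma}\label{lem:white}
Suppose Assumption~\ref{ass:A} holds, $W=0$, the gains are nonzero, and $X\in\bbC^{m\times r}$ is a fixed matrix of rank $r\geq2$. Start with $H=I_r$, and let $U_H$ denote $YH$ with its rows scaled to unit norm. While $\norm{U_H}^2>3n/(2r)$, multiply $H$ on the right by $I-(1-\sqrt{2/3})ww^*$, where $w$ is a top right singular vector of $U_H$. If $n\geq Cr$, then with probability at least $1-2e^{-cn}$ the procedure stops, and $X'=XH$ satisfies
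\[
\norm{X'}^2\leq\frac Cr\bigl(\norm{X'}_\rmF^2-\norm{X'}^2\bigr).
\]
The number of steps is at most $23\max_I\log(1/|\det U_I|)$, where $U_I$ ranges over the submatrices of $r$ cyclically consecutive rows of the initial $U_H$.
\end{lemma}

\section{Proofs of the Main Results}\label{sec:proof}

\subsection{Proofs of the Error Bounds for Power Iteration}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:sub}]
Work on $\calE(m)$. Since $\norm{\eta_\star}\geq1$, we have $\norm{L\hat\eta}_\rmF\leq\norm{L\dot\eta}_\rmF\leq\eps$. Apply Lemma~\ref{lem:gap}, and use $d(\hat\eta,\dot\eta)\leq\sqrt2\,\dist(\hat\eta,\bbC\eta_\star)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:tpi}]
Work on $\calE(s_1)$. Put $\widetilde L=L/\sqrt6$ and $\kappa_0=\kappa/1400$. Let $\tau=\sqrt{s/s_1}$ if $s_1<m$, and $\tau=0$ if $s_1=m$. We choose the constants in the theorem so that
\begin{equation}\label{eq:cond}
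\tau\leq\xi\kappa_0/16,\qquad\eps^2\leq\xi^2\kappa_0/96.
\end{equation}

Consider one step from an iterate $\eta$ with $\chi=|\ip{\dot\eta}{\eta}|\geq\xi$. Let
\[
z=\eta-\widetilde L^*\widetilde L\eta,\quad w=\Pi_{s_1}z,\quad\chi_+=|\ip{\dot\eta}{w}|/\norm w,\quad R=\norm{\widetilde L\eta}_\rmF.
\]
By \eqref{eq:U} and \eqref{eq:rip}, $\widetilde L$ has norm at most one on every coordinate subspace of $2s_1$-sparse vectors. In particular, $R\leq1$. Lemma~\ref{lem:gap} and Cauchy--Schwarz give $\kappa(1-\chi^2)\leq196\cdot7\,(R^2+\eps^2)$, so
\begin{equation}\label{eq:R}
R^2\geq\kappa_0(1-\chi^2)-\eps^2.
\end{equation}

\emph{The multiplication step.} Since $\norm{\widetilde L\dot\eta}_\rmF\leq\eps$, we have $|\ip{\dot\eta}{z}|\geq\chi-\eps R>0$. Thus $z\neq0$, and so $w\neq0$. Let $\mathcal F$ be the union of the supports of $\eta$ and $w$. Then
\[
\norm w^2\leq\norm{z_{\mathcal F}}^2=1-2R^2+\norm{(\widetilde L^*\widetilde L\eta)_{\mathcal F}}^2\leq1-R^2.
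\]

\emph{The truncation step.} Let $\mathcal A$ consist of the coordinates, in all blocks, that lie in a nonzero row of $X_J$ and are discarded by $\Pi_{s_1}$. Let $\mathcal B$ consist of the retained coordinates that lie in a zero row of $X_J$. In each block, $\mathcal A$ has at most $\tau^2$ times as many rows as $\mathcal B$, and no discarded row of $z$ is longer than a retained one. Hence $\norm{z_{\mathcal A}}\leq\tau\norm{w_{\mathcal B}}$. As $w$ vanishes on $\mathcal A$ and $\dot\eta$ vanishes on $\mathcal B$, both $\norm{\dot\eta_{\mathcal A}}$ and $\norm{w_{\mathcal B}}/\norm w$ are at most $(1-\chi_+^2)^{1/2}$. Therefore
\[
|\ip{\dot\eta}{z-w}|\leq\norm{\dot\eta_{\mathcal A}}\norm{z_{\mathcal A}}\leq\tau\norm w(1-\chi_+^2).
\]

\emph{The recursion.} Combining the two steps and then using \eqref{eq:R}, we obtain
\begin{align*}
\chi_++\tau(1-\chi_+^2)&\geq(\chi-\eps R)\Bigl(1+\frac{R^2}2\Bigr)\geq\chi+\frac{\chi R^2}2-\frac{3\eps R}2\\
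&\geq\chi+\frac{\chi R^2}4-\frac{9\eps^2}{4\chi}\geq\chi+\frac{\xi\kappa_0}4(1-\chi^2)-\frac{5\eps^2}{2\xi}.
\end{align*}
Put $\delta=1-\chi$ and $\delta_+=1-\chi_+$. Since $1-\chi^2\geq\delta$ and $1-\chi_+^2\leq2\delta_+$, the first condition in \eqref{eq:cond} gives
\begin{equation}\label{eq:rec}
\delta_+\leq\Bigl(1-\frac{\xi\kappa_0}8\Bigr)\delta+\frac{3\eps^2}{\xi}.
\end{equation}
The second condition in \eqref{eq:cond} now gives $\delta_+\leq\max\{\delta,1/4\}\leq1-\xi$. So \eqref{eq:rec} holds at every step, and $\delta_t=1-|\ip{\dot\eta}{\eta^{(t)}}|$ satisfies $\delta_t\leq e^{-\xi\kappa_0t/8}+1/4$.

At $t_0=\lceil8\log4/(\xi\kappa_0)\rceil$ we have $\delta_{t_0}\leq1/2$. From then on, \eqref{eq:rec} holds with $1/2$ in place of $\xi$. It follows that $\delta_t\leq5e^{-\xi\kappa_0t/8}+96\eps^2/\kappa_0$ for $t\geq t_0$. For $t<t_0$ this bound is trivial, since its first term exceeds one. Finally, $d(\eta^{(t)},\dot\eta)^2=2\delta_t$.
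\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:phase}]
We have $\diag(v_\star)U=AX+\Xi$. By Minkowski's inequality and \eqref{eq:lin}, the row norms of $AX$ sum to at least $\sqrt n/2$. Those of $\Xi$ sum to at most $\sqrt n/4$. Hence $\norm{v_\star}_1\geq\sqrt n/8$. Also $\norm{v_\star}\leq2(\sqrt2+1/4)$, so $\norm{\eta_\star}\leq7/2$. Thus
\begin{equation}\label{eq:l1}
\norm{v_\star}_1\geq\sqrt n\,\norm{\eta_\star}/28.
\end{equation}
It remains to note that $\mathrm{Re}\,\ip{g}{v_\star}\geq\norm{v_\star}_1/2$.
\end{IEEEproof}

\subsection{Proofs of the Guarantees without an Initial Estimate}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:init}]
Constants in this proof may depend on $\kappa$. A nonzero matrix of rank at most $q$ has $\norm{\cdot}^2\geq\norm\cdot_\rmF^2/q$. So $\sigma^2\geq1/s$ in case (a), and $\sigma^2\geq1/m$ in case (b). In both cases, Lemma~\ref{lem:rip} shows that $\calE(s_1)$ holds with probability at least $1-p/2$. By Theorem~\ref{thm:tpi}, it suffices to show that the start has correlation at least $1/60$ with $\dot\eta$, outside a further event of probability $p/2$.

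\emph{Case (a).} Let $\delta>0$ be a small constant. Call a nonzero block \emph{good} if $\eps_J:=\norm{\Xi_J}_\rmF/\norm{X_J}_\rmF\leq\eps/\delta$. The remaining blocks have total squared Frobenius norm at most $\delta^2$.

Fix a good block, and rescale $X_J$ and $\Xi_J$ together so that $\norm{X_J}_\rmF=1$. Up to a phase, $u_{k,J}$ is the vector $u$ of Lemma~\ref{lem:one} for the matrix $X_J$, with $a=\sqrt n\,a_{k\cdot}$ and with $e=e_k$ equal to $\sqrt n$ times the $k$-th row of $\Xi_J$. Note that $\frac1n\sum_k\norm{e_k}^2=\eps_J^2$. If $\eps$ is small enough in terms of $\kappa$ and $\delta$, part (iii) of the lemma gives
\begin{equation}\label{eq:mean}
\norm{\bbE S_{J,\ell}}\geq\kappa^2\norm{x_{\ell,J}}^2/1000,
\end{equation}
where $x_{\ell,J}$ is the $\ell$-th row of $X_J$. It also gives $\bbE S_{J,\ell}=0$ if $x_{\ell,J}=0$.

For the fluctuations, we use the matrix Bernstein inequality \cite[Theorem 6.2]{Tropp}. It states that independent, centered, Hermitian $N\times N$ matrices with $\bbE G_k^j\preceq\frac{j!}2K^{j-2}\nu_kI$ for all $j\geq2$ satisfy
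\[
\bbP\Bigl(\lambda_{\max}\Bigl(\sum_kG_k\Bigr)\geq x\Bigr)\leq N\exp\Bigl(-\frac{x^2/2}{\sum_k\nu_k+Kx}\Bigr).
\]
Take $G_k=\theta_k\zeta_ku_{k,J}u_{k,J}^*$, where $\zeta_k=n|a_{k\ell}|^2-1$ and the $\theta_k$ are independent random signs. The odd moments vanish. For even $j$ and unit $w$, H\"older's inequality and part (i) of the lemma give
\[
w^*(\bbE G_k^j)w\leq(\bbE|\zeta_k|^{5j})^{1/5}(\bbE|w^*u_{k,J}|^{5/2})^{4/5}\leq C^jj!\,(\sigma^2+\norm{e_k}^2).
\]
Let $q=\log(2mN/p)$. Integrating the tail bound for $\pm\sum_kG_k$ and using symmetrization, we get
\[
\bigl(\bbE\norm{S_{J,\ell}-\bbE S_{J,\ell}}^q\bigr)^{1/q}\leq\Delta:=C\Bigl(\sqrt{\frac{(\sigma^2+\eps^2)q}{\delta^2n}}+\frac qn\Bigr).
\]
By Markov's inequality, with probability at least $1-mNe^{-q}=1-p/2$, all these deviations are at most $3\Delta$, for all $\ell$ and all good blocks.

Suppose that a nonzero row $\ell$ of $X_J$ is not in $T_J$. Then $T_J$ contains a zero row of $X_J$, so $\norm{S_{J,\ell}}\leq3\Delta$ and $\norm{\bbE S_{J,\ell}}\leq6\Delta$. By \eqref{eq:mean}, the omitted rows of $X_J$ have total squared norm at most $6000\,s\Delta/\kappa^2$. The hypothesis on $n$ and the bound $\sigma^2\geq1/s$ make this at most $\delta^2$.

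Undo the rescaling, and let $X_T$ be the restriction of $X$ to the selected rows. We have shown that $\norm{X-X_T}_\rmF^2\leq2\delta^2$. The vector $(X_T,v_\star)$ has norm at least $1/2$, and $\norm{L(X_T,v_\star)}_\rmF\leq\eps+2\delta$ by \eqref{eq:null} and \eqref{eq:rip}. So the output satisfies $\norm{L\eta^{(0)}}_\rmF\leq2\eps+4\delta$. By Lemma~\ref{lem:gap},
\[
\dist(\eta^{(0)},\bbC\eta_\star)\leq14(3\eps+4\delta)/\sqrt\kappa\leq1/2
\]
for small $\delta$ and $\eps$, as required.

\emph{Case (b).} If $n\geq C_0m$, apply Theorem~\ref{thm:sub}. Suppose that $n<C_0m$, and put $\omega^2=\sigma^2+\eps^2$. The hypothesis then makes both $\omega$ and $\omega\sqrt{m/n}$ smaller than any desired constant multiple of $p$.

Let $g_k=\gamma_k/|\gamma_k|$ and $\phi_k=\sqrt n\,\overline{a_{k\cdot}}\,(g_ku_{k\cdot})^\T-X$. The $\phi_k$ are independent, and $g_ku_{k\cdot}$ is the vector $u$ of Lemma~\ref{lem:one}, with $e$ equal to $\sqrt n$ times the $k$-th row of $\Xi$. By part (ii) of that lemma, the matrix $\Gamma$ of Lemma~\ref{lem:gram} has $\norm\Gamma\leq C\omega^2$. Also $\tr\,\Gamma\leq2m+2$, so $\norm\Gamma_\rmF\leq C\omega\sqrt m$. For $k\neq l$,
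\[
\overline{g_k}\,H_{kl}\,g_l=1+\ip X{\phi_l}+\ip{\phi_k}X+\ip{\phi_k}{\phi_l}.
\]
We have $\sum_k\bbE|\ip X{\phi_k}|\leq Cn\omega$, and the diagonal of $gg^*$ contributes $n\leq n^2\omega\sqrt{m/n}$. Lemma~\ref{lem:gram} therefore gives
\[
\bbE\norm{H-gg^*}_{\infty\to1}\leq Cn^2\omega\bigl(1+\sqrt{m/n}\bigr).
\]
Fix $\delta=10^{-5}$. With probability at least $1-p/2$, we have $\norm{H-gg^*}_{\infty\to1}\leq\delta n^2/2$.

The complex Grothendieck inequality \cite{Haagerup} implies that $|\ip FV|\leq2\norm F_{\infty\to1}$ for every $V\succeq0$ with unit diagonal. Comparing $\widehat V$ with the feasible point $gg^*$ gives $g^*\widehat Vg\geq(1-2\delta)n^2$. As $\tr\widehat V=n$, the top eigenvalue of $\widehat V$ is at least $(1-2\delta)n$, and the others sum to at most $2\delta n$. Hence $|\ip{\hat v}g|^2\geq(1-4\delta)n$, and so $d(\hat v,g/\sqrt n)\leq\sqrt{8\delta}$. By \eqref{eq:l1}, the correlation of $(0,\hat v)$ with $\dot\eta$ is at least $1/28-\sqrt{8\delta}\geq1/60$.
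\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:free}]
Split the sensors into two halves. Almost surely, the columns of $Y$ on the first half have the same linear dependencies as the columns of $X$. Select a set $I$ of linearly independent columns, with $|I|=2$ in cases (i) and (ii), and $|I|=r$ in case (iii). Apply Lemma~\ref{lem:white} to these columns on the first half, and condition on the resulting $H$.

After normalization, $X'=X_IH$ is a fixed, jointly $2s$-sparse matrix with $1-\norm{X'}^2\geq c$ and $\norm{X'}^2\leq C/|I|$. On the second half, $Y_IH$ is a noiseless BGPC measurement of $X'$ with at most $m$ columns. Apply Theorem~\ref{thm:tpi} and Corollary~\ref{cor:phase} in case (i), and Theorem~\ref{thm:init} in cases (ii) and (iii). The iterates converge linearly to a multiple of $X'$, which determines $X_I$ up to scaling.

For $j\in I$, all the gains now follow from $\gamma_k=a_{k\cdot}^\T x_{\cdot j}/y_{kj}$. Recovering the other columns from $AX=\diag(\gamma)Y$ is ordinary compressed sensing, which $\ell_1$ minimization solves stably with $Cs\log(em/s)$ Gaussian measurements \cite[Chapter 9]{FR}.
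\end{IEEEproof}

\subsection{Proofs of the Lower Bounds}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:it}]
We use the standard volume argument. By the Gilbert--Varshamov bound, there are at least $\exp(cs\log(em/s))$ real unit vectors $x$, at mutual distances at least $1/2$, each supported on at most $s-1$ of the coordinates $2,\dots,m$. Let $X_x=[e_1,x,0,\dots,0]/\sqrt2$, where $e_1$ is the first standard basis vector. Then $d(X_x,X_{x'})=\norm{x-x'}/\sqrt2>1/5$ for $x\neq x'$.

The decoder must tell these matrices apart, so $\norm{Ax-Ax'}>\sqrt2\,\eps_0$. The points $Ax$ lie in a ball of radius $\sqrt2$ in $\bbC^n$. There are therefore at most $(1+2/\eps_0)^{2n}$ of them.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:ld}]
Rescale so that the rows of $A$ and $Y$ are standard complex Gaussian vectors. Given $(\lambda,Q)$, we have $y_{k\cdot}=\lambda_kQ^\T a_{k\cdot}$. Equivalently, $a_{k\cdot}$ is $\overline{\lambda_kQ}\,y_{k\cdot}$ plus an independent Gaussian vector.

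\emph{Reduction to an overlap.} Expand $f=\sum_\alpha h_\alpha(A)f_\alpha(Y)$ in orthonormal complex Hermite polynomials $h_\alpha$, with $h_0=1$. Let $\mathcal Th=\bbE_1[h(A)\mid Y]$. By Cauchy--Schwarz,
\begin{equation}\label{eq:cs}
|\bbE_1f-\bbE_0f|^2\leq\mathrm{Var}_0(f)\sum_{1\leq\deg h_\alpha\leq D}\norm{\mathcal Th_\alpha}_{L^2}^2.
\end{equation}
The Hermite polynomials of bidegree $(i,j)$ in $a_{k\cdot}$ form a space isometric to $\mathrm{Sym}^i\bbC^m\otimes\mathrm{Sym}^j\bbC^m$. By Mehler's formula \cite[Chapter 4]{Janson}, conditioning on $(y_{k\cdot},\lambda,Q)$ maps this space to the corresponding space for $y_{k\cdot}$, by the restriction of $\lambda_k^{j-i}(Q^*)^{\otimes i}\otimes(Q^\T)^{\otimes j}$.

Under $\bbP_1$, the matrix $Y$ is independent of $(\lambda,Q)$, so $\mathcal T$ is the average of these maps. Averaging over $\lambda_k$ annihilates every term with $i\neq j$. On the space where sensor $k$ has bidegree $(i_k,i_k)$ and $\sum_ki_k=q$, the map $\mathcal T$ is a restriction of $\bbE[(Q^*)^{\otimes q}\otimes(Q^\T)^{\otimes q}]$. The squared Hilbert--Schmidt norm of the latter is $\bbE|\ip Q{Q'}|^{2q}$, where $Q'$ is an independent copy of $Q$. There are $\binom{n+q-1}q\leq(n+q)^q/q!$ such spaces. So the sum in \eqref{eq:cs} is at most
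\begin{equation}\label{eq:sum}
\sum_{1\leq q\leq D/2}\frac{(n+q)^q}{q!}\,\bbE|\ip Q{Q'}|^{2q}.
\end{equation}

\emph{Moments of the overlap.} Realize each nonzero $s\times r$ block of $Q$ as the polar factor of a standard complex Gaussian matrix, and collect these Gaussian blocks, in the same positions, in a matrix $G$. The positive factor $P$ of a block is independent of its polar factor, and $\bbE P=\nu I_r$ by unitary invariance. Hence $\bbE[G\mid Q]=\nu Q$. Since $\bbE\,\tr P^2=sr$ and $\bbE\,\tr P^4=sr(s+r)$, H\"older's inequality gives $\nu^2\geq s^2/(s+r)\geq s/2$.

Let $o=\sum_i|S_i\cap S_i'|$. By Jensen's inequality and the formula for moments of a gamma variable,
\[
\nu^{4q}\,\bbE|\ip Q{Q'}|^{2q}\leq\bbE|\ip G{G'}|^{2q}=q!\,\bbE\bigl[(or)(or+1)\cdots(or+q-1)\bigr]\leq q!\,\bbE(or+q)^q.
\]
Write $(x)_j$ for the falling factorial, and put $\mu=bs^2/m$. As $bs\leq m$, we have $\bbE(o)_j\leq(bs)_j\,s^j/(m)_j\leq\mu^j$. The Stirling numbers of the second kind are at most $\binom qjq^{q-j}$, so $\bbE o^q\leq(\mu+q)^q$. Minkowski's inequality gives $\bbE(or+q)^q\leq(r\mu+2rq)^q$, and therefore
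\[
\bbE|\ip Q{Q'}|^{2q}\leq q!\Bigl[4\Bigl(\frac Nm+\frac{2qr}{s^2}\Bigr)\Bigr]^q.
\]
The $q$-th term of \eqref{eq:sum} is thus at most $\vartheta^q$, and summing over $q$ completes the proof.
\end{IEEEproof}

\section{Conclusion}\label{sec:conclusion}

With normalized rows, truncated power iteration solves Gaussian BGPC from two snapshots and $O(s\log(em/s))$ sensors, for sparse as well as jointly sparse signals. This is optimal for uniform stable recovery. When no initial estimate is available, we found the number of sensors that low-degree tests need, up to logarithmic factors, and gave efficient algorithms that attain it.

Three limitations remain. Our computational lower bound does not cover all polynomial-time algorithms, and a reduction from a standard hardness assumption is open. The initialization theorem requires unknowns and noise that are independent of $A$. Finally, our probabilistic estimates are for Gaussian matrices, although Theorem~\ref{thm:tpi} holds for any matrix that satisfies \eqref{eq:quad}.

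\appendix

\begin{IEEEproof}[Proof of Lemma~\ref{lem:rip}]
Fix $M$ as in \eqref{eq:quad} with $\norm M_\rmF=1$, and let $a\sim\calCN(0,I_m)$. By the Takagi factorization, $a^\T Ma$ has the law of $\zeta=\sum_{i\leq4}\sigma_ig_i^2$, where $\sum_i\sigma_i^2=1$ and the $g_i$ are independent $\calCN(0,1)$ variables. We have $\bbE|\zeta|^2=2$ and $\bbE|\zeta|^4\leq24$, so H\"older's inequality gives $1/\sqrt3\leq\bbE|\zeta|\leq\sqrt2$. The variable $|\zeta|$ is subexponential with an absolute constant. By Bernstein's inequality, $\Phi(M)=\sum_k|a_{k\cdot}^\T Ma_{k\cdot}|$ lies in $[0.56,1.5]$ except with probability $2e^{-cn}$.

Fix a row support of size $\min\{4t,m\}$. Every admissible unit $M$ on it equals $VV^\T$, where $V$ has four columns and $\norm V_\rmF^2\leq2$. Hence these matrices have a $0.01$-net of size at most $C^t$. There are at most $(em/t)^{4t}$ supports, so a union bound covers all the nets when $C_0$ is large.

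The difference between $M$ and its net point is symmetric of rank at most $8$. By the Takagi factorization, it is the sum of two orthogonal admissible matrices. Since $\Phi$ is a seminorm, its supremum $\Phi_{\max}$ over admissible unit matrices satisfies $\Phi_{\max}\leq1.5+0.01\sqrt2\,\Phi_{\max}$. So $\Phi_{\max}\leq2$, and the infimum is at least $0.56-0.02\sqrt2>1/2$.

The same argument proves \eqref{eq:lin}, starting from $\bbE|a^\T z|=\frac{\sqrt\pi}2\norm z$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:one}]
Let $\Sigma=X^\T\overline X$, with eigenvalues $d_i$, so that $\sum_id_i=1$ and $d_i\leq1-\kappa$. For $t>0$, put
\[
K=(I+t\Sigma)^{-1},\qquad\psi(t)=\det K,\qquad z=t\,e^*Ke.
\]
Then $\bbE e^{-t\norm f^2}=\psi(t)e^{-z}$. Since $1/\psi(t)\geq1+t+t^2(1-\sum_id_i^2)/2\geq1+t+\kappa t^2/2$, we have
\begin{equation}\label{eq:psi}
e^{-t}\leq\psi(t)\leq(1+\kappa t/2)^{-2}.
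\end{equation}
Consequently $\bbE\norm f^{-3}\leq\frac2{\sqrt\pi}\int_0^\infty t^{1/2}\psi(t)\,dt\leq C$.

\emph{(i)} The Gaussian variable $w^*f$ has $L^{15}$ norm at most $C\omega$. Apply H\"older's inequality with $\frac1{15}+\frac13=\frac25$.

\emph{(ii)} Put $h=Z^\T a$. Then
\[
\ip Z{\overline au^\T-X}=\frac{(h^*f-\ip ZX)+\ip ZX(1-\norm f)}{\norm f}.
\]
The quadratic form $h^*X^\T a$ has mean $\ip ZX$ and variance $\norm{\overline ZX^\T}_\rmF^2\leq\norm X^2$. The term $h^*e$ has variance at most $\norm e^2$. Moreover, $|1-\norm f|\leq|1-\norm{X^\T a}^2|+\norm e$, and $\norm{X^\T a}^2$ has mean $1$ and variance at most $\norm X^2$. By the equivalence of moments of Gaussian polynomials, the numerator has $L^6$ norm at most $C\omega$. Apply H\"older's inequality with $\frac16+\frac13=\frac12$.

\emph{(iii)} Put $x=x_{\ell\cdot}$, and write $uu^*=\int_0^\infty ff^*e^{-t\norm f^2}dt$. Under the law tilted by $e^{-t\norm f^2}$, the pair $(a_\ell,f)$ is still Gaussian. Its means are $m_a=-t\,x^*Ke$ and $m_f=Ke$, its variances are $1-t\,x^*Kx$ and $\Sigma K$, and its cross-covariance is $Kx$. Wick's formula and the identity $t\Sigma K=I-K$ give
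\[
M_\ell(e)=\int_0^\infty\psi(t)e^{-z}\bigl[Kxx^*K-(x^*Kx)(I-K)+\mathcal R\bigr]dt,
\]
where
\[
\mathcal R=|m_a|^2(\Sigma K+m_fm_f^*)-t(x^*Kx)m_fm_f^*+m_aKxm_f^*+\overline{m_a}\,m_fx^*K.
\]
These expressions are quadratic in $x$, so we may take $\norm x=1$ in them. We have $|m_a|^2\leq tz$, $t\norm{m_f}^2\leq z$, and $t\norm{\Sigma K}\leq1$. Hence $\norm{\mathcal R}\leq4z+z^2$, and the rest of the bracket has norm at most one. Since $1-e^{-z}+(4z+z^2)e^{-z}\leq C\sqrt z\leq C\sqrt t\,\norm e$, the second inequality in (iii) follows from \eqref{eq:psi}.

For the first inequality, write $M=M_\ell(0)$ in an eigenbasis of $\Sigma$. Put $\pi_i=|x_i|^2$ and $\beta_i=(1+td_i)^{-1}\geq e^{-t}$.

Suppose first that $\max_i\pi_i\leq1-\kappa^2/80$. The off-diagonal part $O$ of $M$ satisfies $\norm O\leq2\norm M$, and
\[
x^*Ox=\sum_{i\neq j}\pi_i\pi_j\int_0^\infty\psi\beta_i\beta_j\,dt\geq\frac13\Bigl(1-\sum_i\pi_i^2\Bigr)\geq\frac{\kappa^2}{240}.
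\]

Suppose instead that $\pi_i>1-\kappa^2/80$ for some $i$. We have
\[
M_{ii}\geq\pi_i\int_0^\infty\psi\beta_i(2\beta_i-1)\,dt-(1-\pi_i)\int_0^\infty\psi\,dt.
\]
The last integral is at most $2/\kappa$ by \eqref{eq:psi}. Since $(t\beta_i^2)'=\beta_i^2(2\beta_i-1)$, integration by parts gives
\[
\int_0^\infty\psi\beta_i(2\beta_i-1)\,dt=\int_0^\infty t\beta_i\psi\sum_{j\neq i}d_j\beta_j\,dt\geq\kappa\int_0^\infty te^{-3t}dt=\frac\kappa9.
\]
Thus $M_{ii}\geq\kappa/12$. In both cases, $\norm M\geq\kappa^2/480$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:gram}]
Let $\theta_l$ be independent random signs. Apply symmetrization and the contraction principle \cite[Lemma 6.3 and Theorem 4.12]{LT} to real and imaginary parts. For any index set $I$ and any fixed bounded set $\mathcal W$, this gives
\begin{equation}\label{eq:contr}
\bbE\sup_{w\in\mathcal W}\sum_{l\in I}|\ip w{\phi_l}|\leq Cn\sup_{w\in\mathcal W}\norm{\Gamma^{1/2}w}+C\,\bbE\sup_{w\in\mathcal W}\Bigl|\Bigl\langle w,\sum_{l\in I}\theta_l\phi_l\Bigr\rangle\Bigr|.
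\end{equation}
Because $F$ has zero diagonal, it is four times the average of its restrictions to $S\times S^c$, over all subsets $S$. It therefore suffices to bound one restriction.

Condition on $(\phi_k)_{k\in S}$. Apply \eqref{eq:contr} with $I=S^c$ and $\mathcal W=\{\sum_{k\in S}v_k\phi_k:\norm v_\infty\leq1\}$, and then remove the conditioning. The second supremum has expectation
\[
\sum_{k\in S}\bbE\Bigl|\Bigl\langle\phi_k,\sum_{l\in S^c}\theta_l\phi_l\Bigr\rangle\Bigr|\leq n^{3/2}\norm\Gamma_\rmF,
\]
by Cauchy--Schwarz. The first supremum equals $\sup_{\norm y\leq1}\sum_{k\in S}|\ip{\Gamma^{1/2}y}{\phi_k}|$. Apply \eqref{eq:contr} again, with $I=S$ and with $\mathcal W$ the image of the unit ball under $\Gamma^{1/2}$. This bounds its expectation by $C(n\norm\Gamma+\sqrt n\,\norm\Gamma_\rmF)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:white}]
We may scale the rows of $Y$ to unit norm. Consider the potential
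\[
\Psi(H)=\sum_k\log\norm{y_{k\cdot}^\T H}^2-\frac nr\log|\det H|^2,\qquad\Psi(I_r)=0.
\]
One step changes it by at most $-\frac13\norm{U_H}^2+\frac nr\log\frac32\leq-0.09\,n/r$. Hadamard's inequality, summed over the $n$ sets $I$ of cyclically consecutive rows, gives $\Psi(H)\geq\frac1r\sum_I\log|\det U_I|^2$. This is finite almost surely, and the bound on the number of steps follows.

For $n\geq Cr$, the following holds with probability at least $1-2e^{-cn}$. For every unit vector $q$ in the range of $X$, we have $\norm{Aq}^2\leq2$, and $|a_{k\cdot}^\T q|^2\geq c_0/n$ for at least $0.9n$ indices $k$, where $c_0>0$ is absolute. The first statement is the standard bound on the norm of a Gaussian matrix. The second is the Vapnik--Chervonenkis inequality for slabs in $\mathbb R^{2r}$, which have VC dimension $O(r)$ \cite[Chapters 4 and 8]{Ver}.

At termination, normalize $\norm{X'}_\rmF=1$. Put $\nu=\norm{X'}^2$, and let $X'w=\sqrt\nu\,q$ for unit singular vectors $w$ and $q$. Since $\norm{AX'(I-ww^*)}_\rmF^2\leq2(1-\nu)$, at most $n/50$ rows of this matrix have squared norm above $100(1-\nu)/n$. Put $y=c_0\nu/(100(1-\nu))$. Then at least $0.88n$ entries of $U_Hw$ have squared modulus at least $y/(1+y)$. The stopping rule gives $0.88\,y/(1+y)\leq3/(2r)$. As $r\geq2$, this implies $y\leq12/r$, which is the claim.
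\end{IEEEproof}

\end{document}
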